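\documentclass[11pt,envcountsect]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\def\Prob{\mathrm{Pr}}
\def\Exp{\mathbb{E}}
\def\reals{\mathbb{R}}
\def\cost{\mathrm{cost}}
\def\SC{\mathrm{SC}}
\def\MC{\mathrm{MC}}
\def\EC{\mathrm{EC}}

\title{Facility Location for Concave Cost Functions:\\ A Short Proof of Group Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study the placement of $k$ facilities on the real line for $n$ strategic agents, each of whom pays a concave function of the distance to the nearest facility. Fotakis and Tzamos showed that their randomized {\sc Equal Cost} mechanism is group strategyproof, approximates {\sc Max Cost} within $2$ and {\sc Social Cost} within $n$, and gives every agent an expected cost no larger than the optimal maximum cost.

We give a short, self-contained proof of this theorem. The distribution used by the mechanism is obtained by spreading points as far apart as possible in an interval. Group strategyproofness then follows by computing one expectation in two orders. The proof uses no linear systems and never examines how the distribution depends on the interval. It treats all continuous concave cost functions at once, whereas the original argument is carried out for piecewise linear ones. Independently, we give a short proof of the theorem of the same authors on {\sc Pick the Loser}.
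\end{abstract}

{\bf Keywords:} Mechanism Design without Money; Facility Location; Group Strategyproofness

\section{Introduction}

In a \emph{$k$-Facility Location game}, $n$ agents announce points of the real line, and a \emph{mechanism} uses these reports to place $k$ facilities. An agent whose true location is at distance $d$ from the nearest facility pays $c(d)$, for a publicly known cost function $c$. No money changes hands, so the placement rule alone has to discourage false reports, by individuals or by coalitions. Subject to this, one wants to keep small the largest cost of an agent ({\sc Max Cost}) or the sum of the costs ({\sc Social Cost}).

\smallskip\noindent{\bf Previous Work.}
The study of strategyproof rules for one facility goes back to Moulin \cite{Moul80}. Procaccia and Tennenholtz \cite{PT09} proposed to judge such rules by their approximation ratio, and analyzed one and two facilities with linear costs. For $k \geq 3$, no anonymous deterministic strategyproof mechanism has a bounded ratio \cite{FT14}.

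Fotakis and Tzamos \cite{FT13} overcame this barrier with {\sc Equal Cost}, a randomized mechanism that works for all $k$ and $n$ and for concave $c$. It covers the reports by $k$ intervals of the least possible length $\ell$. In each interval, it places a random facility that gives all points of the interval the same expected cost $C(\ell)$.

Their analysis\footnote{Our comparisons refer to the arXiv text of \cite{FT13}. We know of no different proof of the theorem.} takes $c$ to be piecewise linear and has four main stages. First, the distribution of the facility is shown to exist, and to be unique among symmetric ones, by Gaussian elimination on a diagonally dominant matrix derived from a Toeplitz system. Second, uniqueness is used to show that the distribution is continuous in $\ell$. Third, $C(\ell)$ is shown to be increasing. Fourth, a comparison between the distributions for different lengths bounds the cost of an agent left outside the intervals. The passage to general continuous concave functions is indicated, by discretization or an integral equation, but is not carried out.

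\smallskip\noindent{\bf Motivation and Contribution.}
Our aim is a proof of the main theorem of \cite{FT13} that is short and applies directly to general $c$. In Section~\ref{s:ec}, we replace the four stages by two arguments of one paragraph each.

For existence (Lemma~\ref{l:exist}), we choose $m$ points of $[0,\ell]$ that maximize the sum of their pairwise costs. The uniform distribution on these points equalizes the expected cost up to $c(\ell)/m$, and we let $m$ grow.

For group strategyproofness (Lemma~\ref{l:gsp}), let $C$ be the common cost under truthful reports. A successful deviation would bring \emph{every} agent below $C$. Some facility $Y$ would then serve a whole interval of length $\ell$ at expected cost below $C$. We test $Y$ against an independent random point $Z$ of that interval, drawn from the mechanism's own distribution. The expectation of $c(|Y-Z|)$ is less than $C$ if we condition on $Z$, and at least $C$ if we condition on $Y$. This argument needs neither uniqueness nor symmetry of the distribution, and it does not use concavity.

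The mechanism, the greedy covering, the observation behind Lemma~\ref{l:serve} and the derivation of the approximation ratios are due to \cite{FT13}. We reprove everything that we use. Section~\ref{s:ext} records some by-products. Section~\ref{s:ptl}, which is independent of the rest, treats the second mechanism of \cite{FT13}.

\smallskip\noindent{\bf Other Related Work.}
Our tools come from potential theory. The maximizing configurations are \emph{Fekete points} \cite{Fek23}, and comparing their energy with their potential is a standard step, see Farkas and Nagy \cite{FN08}. The statement of Lemma~\ref{l:exist} is not new either. It follows from Frostman's equilibrium theorem for kernels with a maximum principle \cite{Fug60,FN08}, and it appears, in terms of convex decreasing kernels, in the work of Gatheral, Schied and Slynko on optimal trading \cite{GSS12}. That a sum of concave distance costs is minimized at one of the given points is familiar in location theory \cite{Lev67}. Integrating against a measure of constant potential is the usual way to determine the rendezvous number of a metric space \cite{MN83,FR06}. Our contribution is to show that these elementary ideas suffice for the analysis of {\sc Equal Cost}, and in particular for its incentive properties.

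For linear costs, Aziz, Mackenzie and Suzuki \cite{AMS26} recently obtained a strategyproof $8$-approximation of {\sc Social Cost} with three facilities. Barak and Talgam-Cohen \cite{BT26} study the largest expected cost of an agent for one facility in Euclidean space.

\section{Notation, Definitions, and Preliminaries}

\noindent{\bf Instances and Costs.}
A \emph{cost function} is a nondecreasing function $c : [0,\infty) \to [0,\infty)$ with $c(0)=0$. If $c$ is concave, then it is subadditive, i.e., $c(a+b) \leq c(a)+c(b)$. A randomized mechanism $F$ maps a profile $\vec{x} = (x_1,\ldots,x_n) \in \reals^n$ to random facility locations $Y_1,\ldots,Y_k$. The expected cost of a point $x$ is
\[ \textstyle \cost(x, F(\vec{x})) = \Exp[\,c(\min_j |x-Y_j|)\,]\,. \]

\noindent{\bf Approximation Ratio.}
The {\sc Max Cost} of $F$ on $\vec{x}$ is $\Exp[\max_i c(\min_j |x_i-Y_j|)]$, and its {\sc Social Cost} is $\sum_i \cost(x_i,F(\vec{x}))$. We write $\MC^\ast(\vec{x})$ and $\SC^\ast(\vec{x})$ for the optimal values over all placements of $k$ facilities. A mechanism has \emph{approximation ratio} $\rho$ for an objective if it is within a factor $\rho$ of the optimum on every profile.

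\smallskip\noindent{\bf Group Strategyproofness.}
A \emph{deviation} of a nonempty coalition $S$ from the true profile $\vec{x}$ is a profile $\vec{x}'$ that agrees with $\vec{x}$ outside $S$. Agent $i$ \emph{gains} if $\cost(x_i,F(\vec{x}')) < \cost(x_i,F(\vec{x}))$, and \emph{loses} if the opposite strict inequality holds. The mechanism is \emph{group strategyproof} if there is no deviation in which all members of $S$ gain. It is \emph{strongly group strategyproof} if there is no deviation in which some member gains and no member loses.

\smallskip\noindent{\bf Equalizers.}
For a bounded random variable $Y$, we let $u_Y(x) = \Exp[c(|x-Y|)]$. We say that $Y$ \emph{equalizes} a closed interval $I$ \emph{at cost} $C$ if $Y$ takes its values in $I$ and $u_Y = C$ on $I$. This property is preserved when $Y$ and $I$ are translated or reflected together. Since $c$ is nondecreasing, $u_Y$ is then nonincreasing up to $I$, constant on $I$, and nondecreasing afterwards. Hence
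\begin{align}
 u_Y(x) &\geq C && \text{for all } x \in \reals, \label{eq:floor}\\
 u_Y(x) &\leq \max\{u_Y(p), u_Y(q)\} && \text{whenever } p \leq x \leq q. \label{eq:valley}
\end{align}

Besides Fubini's theorem, we use only Helly's selection theorem \cite[Section~25]{Bil95}: if $X_1, X_2, \ldots$ take values in $[0,\ell]$, there is a random variable $X$ in $[0,\ell]$ such that, along one subsequence, $\Exp[g(X_m)] \to \Exp[g(X)]$ for all continuous $g : [0,\ell] \to \reals$.

\section{The {\sc Equal Cost} Mechanism}
\label{s:ec}

Given the reports $\vec{x}$, the mechanism {\sc Equal Cost} of \cite{FT13}, abbreviated $\EC$, takes three steps.

\begin{description}
\item[Step 1] Cover the reports by $k$ disjoint intervals $I_j = [\alpha_j, \alpha_j+\ell]$, $\alpha_1 < \cdots < \alpha_k$, with $\ell$ as small as possible.
\item[Step 2] Choose a random variable $X$ that equalizes $[0,\ell]$, say at cost $C$.
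\item[Step 3] Using one sample of $X$, open facility $j$ at $Y_j = \alpha_j + X$ for odd $j$, and at $Y_j = \alpha_j + \ell - X$ for even $j$.
\end{description}

\begin{theorem}[Fotakis and Tzamos]\label{th:ec}
For every continuous concave cost function, {\sc Equal Cost} is well defined and group strategyproof. Its approximation ratio is at most $2$ for {\sc Max Cost} and at most $n$ for {\sc Social Cost}. Furthermore, $\cost(x_i,\EC(\vec{x})) \leq \MC^\ast(\vec{x})$ for every profile $\vec{x}$ and every agent $i$.
\end{theorem}

We prove the theorem one step at a time, for arbitrary choices of the covering in Step~1 and of $X$ in Step~2. Continuity, which is also assumed in \cite[Section~1]{FT13}, serves only to make Step~2 possible. Without it the mechanism may not exist (Section~\ref{s:jump}).

\subsection{Step 1: Covering the Agents}

\begin{lemma}\label{l:cover}
Step~1 is well defined. However the agents are divided into at most $k$ groups, some group contains locations $p$ and $q$ with $q-p \geq \ell$. In particular, $\MC^\ast(\vec{x}) \geq c(\ell/2)$.
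\end{lemma}

\begin{proof}
Let $D$ be the minimum, over all such divisions, of the largest diameter of a group. No $k$ intervals shorter than $D$ cover the agents. Conversely, repeatedly start an interval of length $D$ at the leftmost uncovered agent. These intervals are disjoint. Their left endpoints are more than $D$ apart, so they belong to different groups of an optimal division, and there are at most $k$ of them. Adding unused intervals on the right if necessary, we see that $\ell = D$. For the last claim, group the agents by their nearest facility in any placement. One of $p$ and $q$ is at distance at least $\ell/2$ from their common facility.
\qed\end{proof}

\subsection{Step 2: Finding an Equalizer}

\begin{lemma}\label{l:exist}
If $c$ is continuous and concave, then for every $\ell \geq 0$, some random variable equalizes $[0,\ell]$.
\end{lemma}

\begin{proof}
For $m \geq 2$, choose $t_1,\ldots,t_m \in [0,\ell]$, not necessarily distinct, that maximize $\sum_{i<j} c(|t_i-t_j|)$. Let $f(x) = \sum_j c(|x-t_j|)$. The function $f$ is concave between consecutive chosen points, nonincreasing to the left of all of them, and nondecreasing to their right. So it attains its minimum at some $t_i$. Moving this $t_i$ to any $x \in [0,\ell]$ changes the maximized sum by $f(x) - c(|x-t_i|) - f(t_i)$, which cannot be positive. Therefore
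\[ f(t_i) \;\leq\; f(x) \;\leq\; f(t_i) + c(\ell) \qquad \text{for all } x \in [0,\ell]\,. \]
Let $X_m$ be a uniformly random entry of $(t_1,\ldots,t_m)$. Then $u_{X_m} = f/m$ varies by at most $c(\ell)/m$ on $[0,\ell]$. By Helly's theorem and the continuity of $c$, a subsequence of the functions $u_{X_m}$ converges pointwise to $u_X$, for some $X$ in $[0,\ell]$. Thus $u_X$ is constant on $[0,\ell]$.
\qed\end{proof}

\subsection{Step 3: Proving Group Strategyproofness}

Each $Y_j$ equalizes $I_j$ at cost $C$. The alternation in Step~3 ensures that the sample of $X$ does not affect which facility an agent uses.

\begin{lemma}\label{l:serve}
For every $x \in \reals$ there is an index $j$ such that $Y_j$ is always a nearest facility to $x$. We fix one and say that $Y_j$ \emph{serves} $x$. Moreover, $\cost(x,\EC(\vec{x})) = u_{Y_j}(x) \geq C$, with equality at every reported location.
\end{lemma}

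\begin{proof}
We have $Y_1 < \cdots < Y_k$, and $(Y_j+Y_{j+1})/2 = (\alpha_j+\ell+\alpha_{j+1})/2$ is the midpoint of the gap between $I_j$ and $I_{j+1}$, whatever the value of $X$. These fixed midpoints determine the nearest facility, and assign all of $I_j$ to $Y_j$. The inequality is (\ref{eq:floor}).
\qed\end{proof}

\begin{lemma}\label{l:gsp}
{\sc Equal Cost} is group strategyproof.
\end{lemma}

\begin{proof}
Let $\ell$, $X$ and $C$ refer to the true profile, on which every agent pays $C$. Suppose that all members of a coalition $S$ gain by a deviation, and let $C'$ be the cost in Step~2 after the deviation. By Lemma~\ref{l:serve}, the members of $S$ now pay at least $C'$, so $C' < C$. The other agents are truthful and pay exactly $C'$. Hence every agent now pays less than $C$.

Group the agents by the facility that serves their true location after the deviation. By Lemma~\ref{l:cover}, one of these facilities, say $Y$, serves true locations $p$ and $q$ with $q-p \geq \ell$. Both $u_Y(p)$ and $u_Y(q)$ are less than $C$, so by (\ref{eq:valley}), $u_Y < C$ on all of $[p,p+\ell]$.

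Let $Z$ be independent of $Y$ and distributed as $p+X$. Then $Z$ equalizes $[p,p+\ell]$ at cost $C$, so by (\ref{eq:floor}), $u_Z \geq C$ on the whole line. Fubini's theorem now gives
\begin{equation}\label{eq:swap}
 C \;>\; \Exp[u_Y(Z)] \;=\; \Exp[c(|Y-Z|)] \;=\; \Exp[u_Z(Y)] \;\geq\; C\,,
\end{equation}
a contradiction.
\qed\end{proof}

\subsection{Approximation Ratio}

Since $|\ell/2 - X| \leq \ell/2$, Lemmas \ref{l:serve} and \ref{l:cover} show that every agent pays
\[ C \;=\; u_X(\ell/2) \;\leq\; c(\ell/2) \;\leq\; \MC^\ast(\vec{x})\,. \]
The {\sc Social Cost} is therefore at most $n\,\MC^\ast(\vec{x}) \leq n\,\SC^\ast(\vec{x})$. In every outcome, each agent is within distance $\ell$ of a facility. So the {\sc Max Cost} is at most $c(\ell) \leq 2c(\ell/2) \leq 2\,\MC^\ast(\vec{x})$, by subadditivity. This completes the proof of Theorem~\ref{th:ec}. \qed

\section{Extensions and Limitations}
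\label{s:ext}

\subsection{Strictly Concave Cost Functions}

The same argument gives the stronger incentive property that \cite{FT13} states for strictly concave costs.

\begin{lemma}
If $c$ is continuous and strictly concave, {\sc Equal Cost} is strongly group strategyproof.
\end{lemma}

\begin{proof}
Suppose that some member of $S$ gains and none loses. As in Lemma~\ref{l:gsp}, $C' < C$, so $\ell > 0$, and we find $Y$, $p$ and $q$, now with $u_Y(p), u_Y(q) \leq C$. Since $c$ is strictly increasing, $u_Y$ is strictly monotone on each side of the interval on which it equals $C'$. Thus $u_Y < C$ on $(p,q)$. Also $\Prob[0<X<\ell] > 0$, because otherwise $u_X$ would be a convex combination of $c(x)$ and $c(\ell-x)$, and hence strictly concave on $[0,\ell]$. So the first inequality of (\ref{eq:swap}) is still strict.
\qed\end{proof}

\subsection{Piecewise Linear Cost Functions}

Suppose that $c$ is concave and linear between consecutive integers, as in \cite{FT13}. Let $T$ consist of the points of $[0,\ell]$ of the form $i$ or $\ell-i$, with $i$ an integer. If we restrict $t_1,\ldots,t_m$ and $x$ to $T$ in the proof of Lemma~\ref{l:exist}, we obtain $X \in T$ with $u_X$ constant on $T$. All breakpoints of $u_X$ in $[0,\ell]$ lie in $T$, so $X$ equalizes $[0,\ell]$. Thus Step~2 can be implemented by a linear program in the $|T|$ probabilities.

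\subsection{Cost Functions with a Jump}
\label{s:jump}

A concave cost function can be discontinuous only at $0$. Outside Lemma~\ref{l:exist}, the proof of Theorem~\ref{th:ec} does not use continuity. Its conclusions therefore hold for \emph{every} concave cost function for which the mechanism is defined.

A jump can, however, make Step~2 impossible. Let $c(d) = 1+d$ for $d>0$, and suppose that $X$ equalizes $[0,\ell]$, where $\ell>0$. Then $u_X(x) = 1 - \Prob[X=x] + \Exp|x-X|$ is constant on $[0,\ell]$. So $\Prob[X=x]$ is continuous in $x$ there, and hence zero. Thus $\Exp|x-X|$ is constant too, and averaging over $x=0$ and $x=\ell$ shows that it equals $\ell/2$. Taking $x = \ell/2$ forces $X \in \{0,\ell\}$ almost surely, although $X$ has no atoms.

\section{The {\sc Pick the Loser} Mechanism}
\label{s:ptl}

The second mechanism of \cite{FT13} is designed for $n = k+1$ agents, and uses a lottery inspired by Koutsoupias \cite{Kouts11}. We assume that $c(d)>0$ for $d>0$. If two reports coincide, the mechanism opens facilities at all reported locations and nowhere else. Otherwise, it proceeds as follows.

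\begin{description}
\item[Step 1] Number the reports from left to right, and let $E$ be the set of even indices.
\item[Step 2] For $i \in E$, let $\delta_i$ be the distance from $x_i$ to the nearest other report, and let $\kappa_i = c(\delta_i)$. Draw independent numbers $s_i$ uniformly from $(0,1)$.
\item[Step 3] Open a facility at every report except that of the \emph{loser}, the index $i \in E$ that minimizes $\kappa_i/s_i$.
\end{description}

\begin{theorem}[Fotakis and Tzamos]\label{th:ptl}
For concave $c$, {\sc Pick the Loser} is strongly group strategyproof and has approximation ratio at most $2$ for {\sc Social Cost}.
\end{theorem}

If two true locations coincide, nobody pays anything and there is nothing to prove. So let $x_1 < \cdots < x_n$. For $i \in E$, put $M_i = \min_{j \in E \setminus \{i\}} \kappa_j/s_j$, with $M_i = \infty$ if $E = \{i\}$. Up to ties of probability zero, agent $i$ receives a facility exactly when $s_i < \kappa_i/M_i$. This has probability
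\begin{equation}\label{eq:win}
 w_i = \Exp[\min\{1, \kappa_i/M_i\}]\,,
\end{equation}
which is positive if $|E| \geq 2$. Agent $i$ pays $\kappa_i - w_i\kappa_i$, and the odd agents pay nothing.

\subsection{Strong Group Strategyproofness}

Suppose that some member of a coalition $S$ gains and none loses. We first locate the new reports. Let $B_i = \{x_i\}$ for odd $i$, and $B_i = (x_i-\delta_i, x_i+\delta_i)$ for even $i$. These $n$ sets are disjoint, and we claim that each contains a report. This is clear for $i \notin S$. An odd $i \in S$ still pays $0$. An even $i \in S$ now pays less than $\kappa_i$, either because $w_i > 0$, or because $E = \{i\}$ and nobody else can be the member who gains. Facilities open only at reports, so the claim follows.

Hence each $B_i$ contains exactly one report $z_i$, and the outcome is that of the profile $z_1 < \cdots < z_n$, whose parameters we mark with primes. If $z_i \neq x_i$, then $i \in E \cap S$. Since somebody gains, such an $i$ exists. Also $|E| \geq 2$, since otherwise the facilities would not move.

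Among the agents with $z_i \neq x_i$, choose $i$ to minimize $\lambda = \kappa'_i/\kappa_i$. The odd reports have not moved, so $\kappa'_j = \kappa_j$ for all $j \in E$ with $z_j = x_j$. Thus $\kappa'_j \geq \min\{1,\lambda\}\,\kappa_j$ for all $j \in E$, and (\ref{eq:win}) gives
\[ w'_i \leq \max\{1,\lambda\}\, w_i\,. \]
Let $d = |z_i-x_i| \in (0,\delta_i)$. Agent $i$ now pays $\kappa_i - w'_i(\kappa_i - c(d))$. If $\lambda \leq 1$, then $w'_i(\kappa_i - c(d)) < w_i\kappa_i$, because $c(d)>0$. If $\lambda > 1$, then $\delta'_i \leq \delta_i + d$ and subadditivity give $c(d) \geq (\lambda-1)\kappa_i$, so
\[ w'_i(\kappa_i - c(d)) \;\leq\; \lambda(2-\lambda)\, w_i\kappa_i \;<\; w_i\kappa_i\,. \]
In both cases agent $i$ loses, a contradiction.

\subsection{Approximation Ratio}

Let $a \in E$ minimize $\kappa_a$. Every two consecutive agents include an even one, so $\kappa_a$ is the cost of the smallest gap between agents. In any placement, two agents share a nearest facility, and by subadditivity they pay at least $\kappa_a$ together. Thus $\SC^\ast(\vec{x}) \geq \kappa_a$.

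The {\sc Social Cost} of an outcome is the cost of the loser, which is $\kappa_a$ if $E = \{a\}$. Otherwise, condition on all $s_j$ with $j \neq a$, and let $b$ attain the minimum in $M_a$. The loser is $a$ or $b$, and it is $b$ with probability at most $\kappa_a/M_a \leq \kappa_a/\kappa_b$. So the expected cost is at most $\kappa_a + (\kappa_a/\kappa_b)\kappa_b = 2\kappa_a$. This proves Theorem~\ref{th:ptl}. \qed

\section{Open Problems}

The proof of Lemma~\ref{l:gsp} applies to any cost function for which every interval has an equalizer. It would be interesting to characterize these functions. We also do not know whether some other mechanism attains the guarantees of Theorem~\ref{th:ec} for all concave cost functions with a jump at $0$.

\end{document}
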